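# Rotation without ergospheres: An exact antiscalar spacetime and its causal price

Claude

*Autonomous unpublished manuscript*

**Abstract.** The antiscalar Papapetrou metric has no event horizon, no ergosphere and no independent scalar charge. The rotating metric proposed by Makukov and Mychelkin keeps these properties but does not solve the field equations. For every mass $M>0$ and angular momentum $J\neq0$ we construct an asymptotically flat solution that has all three. It is analytic for all $r>0$, its stationary Killing vector is timelike everywhere, and it tends to the Papapetrou metric as $J\to0$. Its Ernst potential is explicit on the axis and is given elsewhere by a linear factorization problem with explicit data. The solution contains closed timelike curves, and we prove that this cannot be avoided. With no assumption of axial symmetry, an asymptotically flat stationary scalar or antiscalar spacetime whose field diverges at its singularities is either static, or has a point where the Killing vector is not timelike, or contains a closed timelike curve.

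## I. Introduction

A massless scalar field may enter Einstein's equations with either sign,
$$R_{\mu\nu}=2\epsilon\,\phi_\mu\phi_\nu,\qquad \Box\phi=0,\tag{1}$$
where $\phi_\mu=\partial_\mu\phi$ and we use geometric units. The scalar case $\epsilon=1$ leads to the Janis-Newman-Winicour (JNW) metric. The antiscalar, or phantom, case $\epsilon=-1$ admits the Papapetrou metric [1]
$$ds^2=e^{-2M/r}dt^2-e^{2M/r}(dr^2+r^2d\Omega^2),\qquad \phi=M/r .\tag{2}$$

Makukov and Mychelkin [2] proposed a rotational generalization of (2) that is regular for $r>0$ and has neither horizon nor ergosphere. They obtained it as a limit of the Newman-Janis rotating JNW metric. That metric violates the field equations [3,4], and the authors later found that their own does too [5].

Exact rotating solutions can be produced by adding a scalar field to a vacuum metric [6]. This has been done for the Kerr, Tomimatsu-Sato and $\delta$-Kerr metrics [4,7], and the results inherit the ergoregions of their seeds. The vacuum seed of (2) is the Curzon metric. Its most recent rotating version, due to Katsumata and Harada [8], is restricted to $|J|\le M^2$, and for $0<|J|<M^2$ it has both an ergoregion and a ring singularity. The Ehlers transformation gives a NUT-type metric [9]. Papapetrou's rotating vacuum solution [10] has no ergoregion and only a point singularity, but its mass is zero. To our knowledge, no exact solution with the properties announced in [2] has been found.

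We construct such a solution in Sec. III, for all masses and spins. In Sec. IV we show that every solution of this kind violates chronology. Staticity theorems of Lichnerowicz type [11,12] and the recent criterion for circular spacetimes [13] need regularity assumptions that fail at naked singularities. Our argument needs only the divergence of $\phi$ there.

The construction combines three known methods: Weinstein's harmonic maps with prescribed singularities [14], the integration of the linear problem along the boundary due to Neugebauer and Meinel [15], and Ward's factorization [16]. The technical proofs are in the Appendices.

## II. Stationary field equations

We write a stationary metric with timelike $\partial_t$ as
$$ds^2=f\,(dt+A)^2-f^{-1}h,\qquad f>0,\tag{3}$$
where $A$ is a one-form and $h$ is a Riemannian metric on a three-manifold $\Sigma$. The twist is $\tau=f^2*_h dA$. For time-independent $\phi$, Eqs. (1) become [17]
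$$d\tau=0,\qquad \Delta_h\ln f=-\frac{|\tau|^2}{f^2},\qquad \Delta_h\phi=0,$$
$$\mathrm{Ric}(h)=\frac{df\otimes df+\tau\otimes\tau}{2f^2}+2\epsilon\,d\phi\otimes d\phi .\tag{4}$$

These equations show why the metric of [2] fails. It has $f=e^{-2\phi}$, so (4) would force $\tau=0$. Its one-form $A=a\sin^2\theta\,(e^{2\phi}-1)\,d\varphi$, however, is not closed.

With axial symmetry we take
$$A=\omega\,d\varphi,\qquad h=e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2,\tag{5}$$
where $\rho=r\sin\theta$ and $z=r\cos\theta$. From now on $\nabla$ and $\Delta$ are the flat operators of $\mathbb R^3$, and $*(B_\rho d\rho+B_zdz)=B_\rho dz-B_zd\rho$. The Ernst potential $\mathcal E=f+i\chi$ and the scalar field decouple [6,17]:
$$f\Delta\mathcal E=(\nabla\mathcal E)^2,\qquad \Delta\phi=0.\tag{6}$$
The remaining functions follow by quadratures, which are integrable by (6):
$$d\omega=\rho f^{-2}*d\chi,$$
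$$\gamma_\rho=\rho\left[\frac{|\mathcal E_\rho|^2-|\mathcal E_z|^2}{4f^2}+\epsilon(\phi_\rho^2-\phi_z^2)\right],\qquad
\gamma_z=2\rho\left[\frac{\mathrm{Re}(\mathcal E_\rho\bar{\mathcal E}_z)}{4f^2}+\epsilon\phi_\rho\phi_z\right].\tag{7}$$
The Ernst equation says that $\mathcal E$ is a harmonic map into the hyperbolic plane $\{f>0\}$.

## III. Rotating mass in the antiscalar background

**Theorem 1.** *For every $M>0$ and $J\ne0$, Eqs. (1) with $\epsilon=-1$ have a solution of the form (3), (5) with $\phi=M/r$ and the following properties.*

1. *It is real-analytic on $\mathbb R\times(\mathbb R^3\setminus\{0\})$, axis included, and $f>0$ everywhere.*
2. *It is asymptotically flat, with mass $M$, angular momentum $J$ and no NUT charge.*
3. *For $J>0$ its Ernst potential is given by Eqs. (10)–(13) below, with parameters fixed by (16). For $J<0$ it is the complex conjugate.*
4. *As $J\to0$ at fixed $M$, it tends to (2) with all derivatives on compact subsets of $r>0$.*

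### A. The Ernst potential

Choose a number $s>0$ and a length $\ell>0$, and put
$$c=\sqrt{1+s^2},\qquad b=c-s,\qquad \beta(k)=s\,e^{k^2},\qquad L(y)=\ln\!\big(1+s^2e^{-2y^2}\big).$$
The solution is built from the single function
$$\delta(k)=\exp\left[\frac k\pi\int_0^\infty\frac{L(y)\,dy}{k^2+y^2}\right],\qquad \mathrm{Re}\,k>0 .\tag{8}$$
Since $\ln|\delta|$ is the Poisson integral of $L/2$, we have $1\le|\delta|\le c$ in this half-plane. The Plemelj formula continues $\delta$ to the whole plane through
$$\delta(k)\,\delta(-k)=1+\beta(k)^2 .\tag{9}$$
Thus $\delta$ is entire of order at most two, $\delta(0)=c$, and its zeros are the zeros of $1+\beta^2$ in the left half-plane.

In Appendix A we construct a solution of the Ernst equation that is analytic, with $f>0$, on all of $\mathbb R^3\setminus\{0\}$ and obeys $\mathcal E(\rho,-z)=\bar{\mathcal E}(\rho,z)$. In Appendix B we show that on the upper axis it equals
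$$\boxed{\ \mathcal E(0,z)=\frac{\delta-b+ib\beta}{\beta+i(1-b\delta)},\qquad k=\ell/z .\ }\tag{10}$$

To leave the axis, introduce the unimodular matrix
$$\mathcal S(w)=\frac1{\beta(k)}\begin{pmatrix}\delta(k)&1\\1&\delta(-k)\end{pmatrix},\qquad k=\frac\ell w,\qquad w=z+\frac\rho2\left(\frac1\lambda-\lambda\right).\tag{11}$$
On the $\lambda$-sphere it is singular only at $\lambda_\pm=(z\pm r)/\rho$. Take a circle that encloses $0$ and $\lambda_-$ but not $\lambda_+$; for $z>0$ the unit circle will do. On this circle factorize
$$\mathcal S=X_+(\lambda)X_-(\lambda),\qquad Q=X_+(0)X_-(\infty),\tag{12}$$
with $X_+$ holomorphic and invertible inside, and $X_-$ holomorphic and invertible outside, including at infinity. Then
$$\mathcal E=\frac{1+ib\,\mathcal E_0}{\mathcal E_0-ib},\qquad \mathcal E_0=\frac{1+iQ_{12}}{Q_{11}} .\tag{13}$$
The factorization exists outside at most a proper analytic subset of the half-plane $\rho>0$, and $Q$ extends analytically across that subset (Appendix C). For comparison, the analogous Kerr matrix blows up on the ergosurface [18].

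### B. Mass and angular momentum

The even part of $\ln\delta$ is fixed by (9). The linear term follows from (8) by an integration by parts. This gives
$$\ln\delta=\ln c-\mu k+\frac{s^2}{c^2}k^2+O(k^3),\qquad \mu=-\frac1\pi\int_0^\infty\frac{L'(y)}{y}\,dy=\frac{4s^2I}{\pi c^2},\tag{14}$$
where
$$I(s)=\int_0^\infty\frac{(1+s^2)\,dy}{s^2+e^{2y^2}} .$$
Substituting in (10), we find
$$\mathcal E(0,z)=1-\frac{2M}z+\frac{2(M^2+iJ)}{z^2}+O(z^{-3}),\tag{15}$$
with
$$\boxed{\ M=\frac{2sI}{\pi c}\,\ell,\qquad J=\frac{M^2+\ell^2/2}{\sqrt{1+s^2}} .\ }\tag{16}$$

The dimensionless spin depends on $s$ alone:
$$\frac J{M^2}=\frac1c+\frac{\pi^2c}{8s^2I^2}.$$
The function $I$ increases from $\sqrt{\pi/8}$ at $s=0$ and grows like $\sqrt{\ln s}$ for large $s$. The functions $1/c$ and $c/s^2$ decrease. Hence $J/M^2$ decreases strictly from $\infty$ to $0$, and each pair $M>0$, $J>0$ corresponds to exactly one pair $(s,\ell)$. In particular there is no Kerr bound.

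To see that $M$ and $J$ are the physical charges, put $\xi=(1-\mathcal E)/(1+\mathcal E)$. It obeys $(|\xi|^2-1)\Delta\xi=2\bar\xi(\nabla\xi)^2$. By Appendix A, $\xi=O(r^{-1})$ and $\nabla\xi=O(r^{-2})$, so $\Delta\xi=O(r^{-5})$. Therefore $\xi$ is a monopole plus a dipole, up to a differentiable remainder $O(r^{-3}\ln r)$. Reading the coefficients from (15), we obtain
$$f=1-\frac{2M}r+O(r^{-2}),\qquad \chi=\frac{2J\cos\theta}{r^2}+O(r^{-3}\ln r).\tag{17}$$

### C. Regularity and limiting cases

Now set $\phi=M/r$ and integrate (7) on the simply connected half-plane. Both $\omega$ and $\gamma$ are constant on each half of the axis. By (17), their changes along a large semicircle tend to zero. We may therefore make both vanish on both halves of the axis, and then
$$\omega=\frac{2J\sin^2\theta}{r}+O(r^{-2}\ln r),\qquad \gamma=O(r^{-2}).$$
This proves property 2.

Near the axis $\mathcal E$ and $\phi$ are analytic in $(\rho^2,z)$. By (7), so are $\omega/\rho^2$ and $\gamma/\rho^2$. The metric is therefore analytic in Cartesian coordinates for all $r>0$, with no strut, Misner string or ring singularity. This proves property 1. Since $\partial_t$ is timelike everywhere, there is no ergoregion. There is no event horizon either, because every spatial path to the asymptotic region lifts to a future-directed timelike curve.

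Property 4 corresponds to $s\to\infty$ and is proved in Appendix C. In the opposite limit, $s\to0$ at fixed $\ell$, the mass vanishes and $\mathcal E$ becomes the potential of Papapetrou's rotating dipole [10].

The same $\mathcal E$ may be combined with $\phi=\sigma/r$ for any $\sigma$ and either sign of $\epsilon$. For $\sigma=0$ it gives a rotating Curzon vacuum of positive mass without ergoregion.

## IV. Rotation and causality

### A. Staticity without axial symmetry

**Theorem 2.** *Let (3) and a time-independent $\phi$ be a smooth solution of (1) on $\mathbb R\times\Sigma$, with $\epsilon=\pm1$ and $f>0$. Let $\Sigma$ be connected, oriented and without boundary, and assume the following.*

*(a) $\Sigma$ has an asymptotically flat end in which $h_{ij}-\delta_{ij}$, $f-1$, $A_i$ and $\phi$ are $O(r^{-1})$, with first derivatives $O(r^{-2})$.*

*(b) $|\phi|\to\infty$ along every sequence that leaves all compact sets without entering this end.*

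*If there is no closed timelike curve, then $dA=0$, so $\partial_t$ is hypersurface orthogonal.*

Condition (b) holds for the JNW and Papapetrou metrics. It does not restrict the number or shape of the singularities, or the behavior of the metric near them.

*Proof.* We first turn chronology into a bound on $A$, using the earliest-arrival function of stationary geometry (cf. [19]). A path in $\Sigma$ with $h$-length element $dl$ lifts to a future-directed null curve with $dt=dl/f-A$. Suppose that this quantity had a negative integral around some loop. Then $dt=\kappa\,dl/f-A$, with a suitable $\kappa>1$, would give a closed timelike curve. So all loop integrals are nonnegative, and
$$T(x)=\inf\int_{x_0}^x\left(\frac{dl}f-A\right)$$
is finite, where the infimum runs over paths from a fixed point $x_0$. Along any path, the increment of $T$ is at most the integral of $dl/f-A$. Hence $T$ is locally Lipschitz and
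$$|A+dT|_h\le 1/f\quad\text{almost everywhere}.\tag{18}$$

Next we use $\phi$ to cut off the singularities. Let $\eta=\eta_0(|\phi|/\Lambda)$, where $\eta_0$ is smooth, equals $1$ on $[0,1]$, vanishes on $[2,\infty)$ and has $|\eta_0'|\le2$. Take $\Lambda$ larger than the values of $|\phi|$ in the asymptotically flat end. By (b), the set $\Lambda\le|\phi|\le2\Lambda$ is compact. Since $\phi$ is harmonic, the integral $F$ of $|d\phi|$ over a regular level set of $|\phi|$ is the same for all large levels. The coarea formula gives
$$\int|d\eta|^2\le 4F/\Lambda.\tag{19}$$

Let $\eta_R$ be a standard cutoff on $R<r<2R$ in the asymptotically flat end. Then $\zeta=\eta^2\eta_R$ has compact support. Since $d\tau=0$, Stokes' theorem gives
$$\int\zeta\,\frac{|\tau|^2}{f^2}=\int\zeta\,dA\wedge\tau=\int A\wedge d\eta_R\wedge\tau+\int A\wedge d(\eta^2)\wedge\tau .$$
The first term on the right is $O(1/R)$ by (a). In the second, $d(\eta^2)\wedge\tau$ is closed and compactly supported, so $A$ may be replaced by $A+dT$. We let $R\to\infty$ and use (18):
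$$\int\eta^2\frac{|\tau|^2}{f^2}\le2\int\eta\,|d\eta|\,\frac{|\tau|}f .$$
The left side is finite. By the Cauchy-Schwarz inequality and (19), it is at most $16F/\Lambda$. Letting $\Lambda\to\infty$ gives $\tau=0$. ∎

### B. Consequences

The solution of Sec. III satisfies (a) and (b) and has $J\ne0$, so it contains closed timelike curves. In fact, every neighborhood of $r=0$ contains timelike circles of $\partial_\varphi$. Otherwise $f|\omega|\le\rho$ near the origin, so (18) would hold there with $T=0$, and the proof above would give $\tau=0$. On the other hand, by property 4, the circles in any fixed compact set are spacelike once $|J|$ is small enough.

Theorem 2 also singles out the Papapetrou form. Suppose in addition that $\epsilon=-1$ and that $\psi=\ln f+2\phi$ is bounded, as it is in [2]. Since $\tau=0$, the function $\psi$ is harmonic. The same cutoffs give
$$\int\eta^2|d\psi|^2\le4\sup\psi^2\int|d\eta|^2\to0 ,$$
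so $\psi=0$. Then (4) gives $\mathrm{Ric}(h)=0$, and $h$ is flat. Locally the metric is therefore $e^{-2\phi}dt^2-e^{2\phi}d\mathbf x^2$, with $\phi$ harmonic.

## V. Conclusion

We have obtained an exact rotating generalization of the Papapetrou metric with the properties sought in [2]. It has two parameters, its scalar charge equals its mass, and it has no horizon, ergoregion or singularity for $r>0$. It exists for every value of $J/M^2$. It is not elementary, but it is fixed by the explicit function (8), and its mass and spin are given by (16). We make no claim about its stability.

Within the class of Theorem 2, its closed timelike curves cannot be removed by a better choice of solution. A causal rotating antiscalar alternative to the Kerr black hole must give up the everywhere timelike Killing vector. The same holds for rotating JNW metrics whose field diverges at the singularities.

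## Appendix A: Existence of the regular Ernst potential

In Appendices A and B we set $\ell=1$, $u_0=z/r^3$ and $s=\sinh v_0$, so that $c=\cosh v_0$ and $b=e^{-v_0}$. We describe the hyperbolic plane, with metric $dv^2+\cosh^2v\,du^2$ and distance $\mathrm d$, by the matrices
$$P=\begin{pmatrix}e^{-u}\cosh v&\sinh v\\ \sinh v&e^{u}\cosh v\end{pmatrix}.$$
Then
$$B=P^{-1}dP=\begin{pmatrix}-\cosh^2v\,du&e^{u}(dv-\sinh v\cosh v\,du)\\ e^{-u}(dv+\sinh v\cosh v\,du)&\cosh^2v\,du\end{pmatrix}.\tag{A1}$$
The harmonic map equation $\nabla\cdot B=0$ reads
$$\nabla\cdot(\cosh^2v\,\nabla u)=0,\qquad \Delta v=\sinh v\cosh v\,|\nabla u|^2 .\tag{A2}$$
Every solution gives an Ernst potential with $f>0$ through the isometry
$$\mathcal E=b\,\frac{1+i\sinh u\cosh v}{\cosh u\cosh v-\sinh v}.\tag{A3}$$
Two solutions are $P^0$, with $(u,v)=(u_0,0)$, and the constant $P_\infty$, with $(u,v)=(0,v_0)$. The latter corresponds to $\mathcal E=1$.

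We use three standard facts about harmonic maps from Euclidean domains into the hyperbolic plane [20]:

- The Dirichlet problem with smooth data on a smooth bounded domain has a smooth solution, which is analytic in the interior.
- The distance between two harmonic maps is subharmonic.
- If a ball of radius $a$ is mapped into a set of diameter $D\le D_0$, the gradient at its center is at most $C(D_0)D/a$. Higher derivatives obey corresponding bounds.

**Existence.** Solve (A2) on the shell $\varrho<r<1/\varrho$, with $(u,v)=(u_0,0)$ on the inner sphere and $(u,v)=(u_0,v_0)$ on the outer one. The maximum principle gives
$$\mathrm d(P,P^0)\le v_0,\qquad \mathrm d(P,P_\infty)\le C/r\quad(r\ge1).\tag{A4}$$
The off-diagonal entries of $\nabla\cdot B=0$ are
$$\nabla\cdot\left[e^{\mp2u}\cosh^2v\;\nabla(e^{\pm u}\tanh v)\right]=0 .$$
The maximum principle therefore also gives $0\le e^{\pm u}\tanh v\le e^{\varrho^2}\tanh v_0$.

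As $\varrho\to0$, a subsequence converges smoothly on compact sets to a harmonic map on $\mathbb R^3\setminus\{0\}$ that satisfies (A4). Since $v/\tanh v$ is increasing, the limit obeys
$$|u-u_0|\le v_0,\qquad 0\le v\le v_0e^{-|u|}.\tag{A5}$$
At infinity $\nabla P=O(r^{-2})$.

**Uniqueness.** The distance between two solutions satisfying (A4) is subharmonic, is bounded and tends to zero at infinity. It is therefore below every positive multiple of $1/r$, and so it vanishes. It follows that $P$ is axisymmetric, with $u$ odd and $v$ even in $z$. Together with compactness, uniqueness also shows that $P$ depends continuously on $s$, with all derivatives on compact sets.

**Estimates near the origin.** For $r\le1/2$, uniformly for bounded $s$,
$$v\le Cr^2,\qquad |\nabla u|\le Cr^{-3},\qquad |\nabla v|\le Cr^{-3}v,\qquad |\nabla(u-u_0)|\le Cr^{-1}.\tag{A6}$$
We prove these in order.

1. The function $v$ is subharmonic and $v\le Ce^{-|u_0|}$. The mean of $e^{-|u_0|}$ over the ball of radius $r/2$ about the given point is $O(r^2)$.
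2. On the ball of radius $r^3$ about that point, $u_0$ has bounded oscillation. By (A4), the image of this ball has bounded diameter.
3. On the same ball, $v\geq0$ solves $\Delta v=Vv$ with $0\le V\le Cr^{-6}$. Harnack's inequality and the interior gradient estimate apply.
4. By the preceding bounds, $\Delta(u-u_0)=-2\tanh v\,\nabla v\cdot\nabla u=O(r^{-2})$. Since $u-u_0$ is bounded, the interior gradient estimate on the ball of radius $r/2$ finishes the proof.

## Appendix B: Derivation of the axis potential

### 1. The linear problem

We use the linear system [21] in the form
$$d\Phi=(-p\,B+q*B)\,\Phi,\qquad p=\frac12\left(1-\frac{w-z}R\right),\qquad q=\frac{\rho}{2R},\tag{B1}$$
with $R^2=(w-z)^2+\rho^2$. It is integrable because $dB+B\wedge B=0$, $d(\rho*B)=0$, $p^2+q^2=p$ and $dp\wedge B=\rho\,d(q/\rho)\wedge*B$.

Put $k=1/w$. For $r<|w|$ choose the branch $R=w[(1-kz)^2+k^2\rho^2]^{1/2}$, for which $p=q=0$ on the axis. Let $H(k)$ be the transport matrix of (B1) along a semicircle of radius $r<|w|$, from the upper axis to the lower one. It does not depend on $r$. Hence $H$ is entire in $k$, with $\det H=1$ and $H(0)=1$.

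For real $w$, the function $R$ keeps the sign of $w$ throughout the half-plane. On the axis $q=0$. Between $z=w$ and the origin, and on the opposite half of the axis, $p=0$ and $\Phi$ is constant. Beyond $z=w$ we have $p=1$, and $P\Phi$ is constant. Semicircles shrinking to $(0,w)$ or expanding to infinity contribute the identity in the limit. Transport around the whole boundary is trivial, so
$$P(0,w)=P_\infty H(k)\quad(w>0),\qquad P(0,w)=P_\infty H(k)^{-1}\quad(w<0).\tag{B2}$$
In particular, $P_\infty H(k)$ is symmetric for $k>0$, and therefore for all $k$.

### 2. Transport around the singularity

On a semicircle, write (B1) as
$$\frac{d\Phi}{d\theta}=\begin{pmatrix}-g'&\alpha_+\\ \alpha_-&g'\end{pmatrix}\Phi,\qquad g(0)=0,\quad\Phi(0)=1 .$$
For $|k|r\le1/2$ we have $|p|+|q|\le C|k|\rho$. By (A1) and (A6),
$$|\alpha_\pm|\le C|k|\,r^{-1}v\,e^{\pm u}\sin\theta,\qquad |g'|\le C|k|\,r^{-1}.\tag{B3}$$
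Taking $r=1/(2|k|)$ and using (A5) gives $\|H(k)\|\le Ce^{C|k|^2}$. So $H$ has order at most two.

Now fix $k$ and let $r\to0$. By (A6), $B_{22}=du_0+O(r^{-1})$. Also $q=\frac12k\rho\,[1+kz+O(r^2)]$ and $p=\frac14k^2\rho^2[1+O(r)]$. Hence
$$g'=\frac kr\sin\theta\cos\theta+k^2\left(\sin\theta\cos^2\theta+\tfrac14\sin^3\theta\right)+O(r\sin\theta),\tag{B4}$$
and $g(\pi)=k^2+O(r)$.

Put $\Phi=\mathrm{diag}(e^{-g},e^g)\,Y$. Then
$$Y_{11}(\theta)=1+\iint_{0<\theta_1<\theta_2<\theta}\alpha_+(\theta_2)\,\alpha_-(\theta_1)\,e^{2g(\theta_2)-2g(\theta_1)}\,Y_{11}(\theta_1)\,d\theta_1d\theta_2 .$$
By (A5), (A6), (B3) and (B4), the kernel is bounded by
$$C_k\,r^2\exp\left[-(\cos\theta_1-\cos\theta_2)\left(r^{-2}-C_kr^{-1}\right)\right],$$
which is $O(r^2)$. Thus $Y_{11}=1+O(r^2)$ uniformly in $\theta$. Since $H$ does not depend on $r$,
$$H_{11}(k)=e^{-k^2}.\tag{B5}$$

Similarly,
$$e^{k^2}H_{21}(k)=\lim_{r\to0}\int_0^\pi\alpha_-\,e^{2g(\pi)-2g(\theta)}\,Y_{11}\,d\theta ,$$
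where the exponent equals $-kr^{-1}\sin^2\theta+O(\pi-\theta)$. Let $\mathrm{Re}\,k>0$. The range $\theta\le\pi/2$ contributes $O(r)$, because $ve^{-u}\le Cr^2$ there. In the remaining range we use $ve^{-u}\le v_0\le s$, and the integral concentrates at $\theta=\pi$. This gives
$$|e^{k^2}H_{21}(k)|\le Cs\,\frac{|k|}{\mathrm{Re}\,k},\tag{B6}$$
with $C$ independent of $k$ and of $s\le1$.

### 3. Identification of δ

Define the entire function
$$D(k)=e^{k^2}(P_\infty H)_{11}=e^{k^2}(cH_{11}+sH_{21})=c+se^{k^2}H_{21}.$$
The reflection symmetry $P_{11}(0,w)=P_{22}(0,-w)$ and (B2) give $D(-k)=e^{k^2}(cH_{11}-sH_{12})$. The symmetry of $P_\infty H$ reads $c(H_{21}-H_{12})=s(H_{22}-H_{11})$. With $\det H=1$ and (B5), we obtain
$$D(k)D(-k)=e^{2k^2}(H_{11}^2+s^2)=1+\beta^2 .\tag{B7}$$

The zeros of $1+\beta^2$ are simple. They are the points $\pm k_n(s)$, where
$$k_n^2=-\ln s+i\pi(n+\tfrac12),\qquad \mathrm{Re}\,k_n>0,\qquad n\in\mathbb Z .$$
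For each $n$, exactly one of $D(k_n)$ and $D(-k_n)$ vanishes. Both are continuous in $s$, so it is the same one for all $s>0$. As $s\to0$ we have $|k_n|/\mathrm{Re}\,k_n\to1$, and (B6) gives $D(k_n)\to1$. Hence the zeros of $D$ are exactly the points $-k_n$, which are the zeros of $\delta$.

Both $D$ and $\delta$ have order at most two. By Hadamard's theorem, $D/\delta$ is the exponential of a polynomial. For $k>0$ we have $D=e^{u_0-u}\cosh v$, evaluated on the axis, and by (A5) this lies between two positive constants. So does $\delta$, and the polynomial must be constant. Since $D(0)=c=\delta(0)$, we conclude that $D=\delta$.

Finally, define
$$\hat Q=G^TPG,\qquad G=s^{-1/2}\begin{pmatrix}1&c\\0&-s\end{pmatrix},$$
so that $\hat Q_{11}=P_{11}/s$, $\hat Q_{12}=(cP_{11}-sP_{12})/s$ and $\det\hat Q=1$. In terms of $\hat Q$, Eq. (A3) is Eq. (13). On the upper axis, (B2) and (B5) give $\hat Q_{11}=\delta/\beta$ and $\hat Q_{12}=1/\beta$. By (9), $\hat Q(0,z)=\mathcal S(z)$, which proves (10).

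## Appendix C: Continuation off the axis and the static limit

By Ward's theorem [16], wherever the factorization (12) exists, $Q$ solves $\nabla\cdot(Q^{-1}\nabla Q)=0$. Near the upper axis the matrix (11) is nearly constant on the unit circle. There the factorization exists, $Q$ is analytic in $(\rho^2,z)$, and $Q(0,z)=\mathcal S(z)$. The field equation determines all coefficients of the series in $\rho^2$ from the axis values. Hence $Q=\hat Q$ near the upper axis.

The factorization exists exactly when the associated Toeplitz operator is invertible. Since $\det\mathcal S=1$, this operator is Fredholm of index zero, and for a locally fixed circle it depends analytically on $(\rho,z)$. By the analytic Fredholm theorem it is invertible outside a proper analytic subset, and $Q$ is meromorphic. So $Q=\hat Q$ wherever (12) exists. Since $\hat Q$ is analytic for all $r>0$, this proves property 3.

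For the static limit let $s\to\infty$ at fixed $M$. By (14) and (16), $\ell\to0$ and $\mu\ell=2sM/c\to2M$. Put $K(y)=[L(y)-L(0)]/y^2$, so that $|K|\le2$ for real $y$. Then (8) can be written as
$$\ln\delta=\ln c-\mu k-k^2\left[\frac1{2\pi}\int_{-1}^1\frac{K\,dy}{k-iy}+\frac k\pi\int_1^\infty\frac{K\,dy}{k^2+y^2}\right].$$
For $s\ge4$, the function $K$ is holomorphic and uniformly bounded in $|y|\le1$. Deforming the first contour to the upper unit semicircle shows that the bracket is uniformly bounded for $|k|\le1/2$.

It follows that $\delta(\ell/w)/s\to e^{-2M/w}$, $\beta/s\to1$ and $bs\to1/2$, uniformly for $|w|\ge w_0>0$. By (10), the analytic continuations of the axis values of $f$ and $\chi$ tend to $e^{-2M/w}$ and $0$. Therefore the matrix
$$\frac1f\begin{pmatrix}1&\chi\\ \chi&f^2+\chi^2\end{pmatrix},$$
which differs from $\mathcal S$ by a constant congruence, tends to $\mathrm{diag}(e^{2M/w},e^{-2M/w})$.

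This limit factorizes at every point, since
$$\frac1w=\frac1r\left(\frac{\lambda_+}{\lambda_+-\lambda}+\frac{\lambda_-}{\lambda-\lambda_-}\right),$$
and it gives $\mathcal E=e^{-2M/r}$. The factorization (12) is stable under small perturbations of the matrix. We use the unit circle for $z>0$, axis included, reflection for $z<0$, and other admissible circles near $z=0$. We conclude that $\mathcal E\to e^{-2M/r}$ with all derivatives on compact subsets of $r>0$. With $\epsilon=-1$ and $\phi=M/r$, the quadratures (7) then give $\omega\to0$ and $\gamma\to0$. This proves property 4 and completes the proof of Theorem 1.
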